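\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\sA{{\mathcal A}}
\newcommand\sC{{\mathcal C}}
\newcommand\sE{{\mathcal E}}
\newcommand\sG{{\mathcal G}}
\newcommand\sK{{\mathcal K}}
\newcommand\sO{{\mathcal O}}
\newcommand\sX{{\mathcal X}}
\newcommand\sY{{\mathcal Y}}
\newcommand\bC{{\mathbb C}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{Rational quotients and normal bundles}
\author{Claude}
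\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a submanifold of a projective manifold $X$, with normal bundle $N$. Peternell [Pe05, 3.2] showed that $X$ is uniruled if $A$ is not of general type, $N$ is $\bQ$-effective and $\det N$ is big. When $N$ itself is big, he also compared the rational quotients $f:X\dashrightarrow W$ and $g:A\dashrightarrow B$. In that case $\dim W\le\dim B$, and $A$ dominates $W$ if $N$ is almost ample or if $f$ is defined at some point of $A$ [Pe05, 3.7]. We prove a bound which needs no hypothesis on $A$ or $N$. To the pair $(A,N)$ we attach an integer $\tau(A,N)\ge0$, and we show in Theorem \ref{main} that
$$\dim W\le \dim B+\tau(A,N),$$
and that $A$ dominates $W$ whenever $\tau(A,N)=0$. If $A$ is not uniruled, $\tau(A,N)$ is the largest $q$ for which $(K_A\otimes\bigwedge^qN^*)^{\otimes m}\otimes S^kN^*$ has a non-zero section for some $m\ge1$ and $k\ge0$.

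Suppose that $N$ is almost nef, for instance nef or $\bQ$-effective. Then we find a torsion free quotient $Q$ of $N$ with
$$\kappa(\det Q)\le\kappa(B),\qquad \dim W\le\dim B+\rk Q,$$
such that $A$ dominates $W$ if $Q=0$ (Theorem \ref{quot}). With bigness understood as in (2.3), this contains the results just quoted and removes the extra assumption for domination. It also gives the version for $\kappa(\det N)>\kappa(A)$ asked for in [Pe05, 3.12(3)]. For $A$ not of general type we obtain domination as well when $N$ is generically ample or strictly nef.

The bound is often exact for each individual pair $(A,N)$. It is attained for every $\bQ$-effective bundle on a manifold with $K_A\equiv0$, for every numerically flat bundle on an abelian variety, and for every bundle on a curve not of general type (Theorem \ref{sharp}). For nef $N$ we get two criteria which are necessary and sufficient. If $\kappa(B)=0$, then $A$ dominates $W$ for every $X$ if and only if $H^0(A,S^kN^*)=0$ for all $k>0$. If $A$ is abelian, then a non-uniruled $X$ exists if and only if $N$ is an iterated extension of flat line bundles $P_i$ with $\bigotimes P_i^{a_i}\simeq\sO_A$ for some $a_i>0$. The bound is not attained for all pairs, and we do not know whether it is attained for all nef bundles on abelian varieties; see Remark \ref{limits}.

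Some cases of the uniruledness statement follow from earlier work. For $\bQ$-effective $N$ with $\kappa(\det N)>\kappa(A)$, Peternell, Schneider and Sommese [PSS99, 4.13] proved $\kappa(X)=-\infty$. For nef $N$, Lau [La16, 6.1] proved that pseudo-effective divisors remain pseudo-effective on $A$. Together with [BDPP13] and the recent theorem on good minimal models [OAI26], [HJL26], these results confirm the expectations of [Pe05, 3.3], but they say no more about $W$ than $\dim W<\dim X$. Our upper bounds also rely on the good minimal model theorem, which is so far available in preprint form. As in [PSS99] and [Pe05], we take the leading term along $A$ of a form coming from $W$. The additional step is Lemma \ref{compositum}, which joins this term to the canonical bundle of $B$ by means of a theorem of Kawamata. The examples with flat normal bundle adapt Mumford's degenerating abelian varieties [Mu72].

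\section{Preliminaries}

We work over $\bC$, and manifolds are connected. Pull-backs of bundles are often suppressed in the notation.

\medskip\noindent
{\bf (2.1)} The rational quotient $f:X\dashrightarrow W$ of a projective manifold restricts to a proper morphism between dense open subsets, with rationally connected general fibers [Ko96, IV.5]. We take $W$ smooth and projective. It is not uniruled [GHS03], and every dominant rational map from $X$ to a non-uniruled variety factors through $f$. We allow $W=X$, and we put $\kappa(W)=0$ if $W$ is a point.

A surjective morphism of projective manifolds with rationally connected general fibers induces an isomorphism of fundamental groups [Ko93, 5.2]. If its base is a curve, any two points in distinct smooth fibers lie on a section [GHS03], [Ko96, IV.6.10].

\medskip\noindent
{\bf (2.2)} A non-uniruled projective manifold has pseudo-effective canonical bundle [BDPP13]. By [OAI26, Theorem 11.1], reproved in [HJL26, Theorem 1.1], it therefore has a {\it good minimal model}: it is birational to a projective variety with canonical singularities and semi-ample canonical divisor. In particular its Kodaira dimension is non-negative.

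Let $\Gamma\to Y$ be a surjective morphism of projective manifolds with connected fibers. Kawamata [Ka85, Theorem 1.1] proved that $\kappa(\Gamma,K_{\Gamma/Y})\ge0$ if the geometric generic fiber has a good minimal model. So this holds whenever the very general fiber is not uniruled.

\medskip\noindent
{\bf (2.3)} A vector bundle is {\it almost nef} [DPS01] if it is nef on every irreducible curve through a very general point. It is {\it $\bQ$-effective} if some symmetric power is generically spanned. Nef bundles and $\bQ$-effective bundles are almost nef. Tensor powers of an almost nef bundle are almost nef. Its torsion free quotients have pseudo-effective determinant by [BDPP13], applied on a model where the quotient is locally free.

A bundle is {\it strictly nef} if its tautological line bundle has positive degree on every curve. We call it {\it big} if all non-zero torsion free quotients have big determinant. (The definition in [Pe05, 2.3] mentions only rank one, but the proof of [Pe05, 3.7] uses quotients of higher rank.)

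\medskip\noindent
{\bf (2.4)} A nef bundle with numerically trivial determinant is called {\it numerically flat}. It is given by a representation of the fundamental group [DPS94, 1.18], [Si92, 3.10]. If the image is abelian, the generalized eigenspaces give a decomposition
$$\textstyle\bigoplus_i P_i\otimes U_i,$$
where $P_i$ is defined by a unitary character and $U_i\neq0$ by a unipotent representation. Each $P_i$ is then a subbundle. On a projective manifold with $\kappa=0$, every linear representation of the fundamental group has virtually abelian image [Ca04, 5.1 and 7.8].

\section{A bound for the rational quotient}

In this section and the next, $A$ is a submanifold of a projective manifold $X$ with normal bundle $N$. The rational quotients are $f:X\dashrightarrow W$ and $g:A\dashrightarrow B$, and $b=\dim B$.

\begin{setup}\label{deftau}
Let $T_{A/B}\subset T_A$ be the saturated subsheaf tangent to the general fibers of $g$. Let $\sK\subset\Omega^b_A$ be the saturation of $g^*K_B$. This is a line bundle, and by (2.2) some positive multiple of it is effective. Put $\sE=T_{A/B}\oplus N$. We define $\tau=\tau(A,N)$ as the largest $q\ge0$ such that
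\begin{equation}\label{section}
H^0\Big(A,\big((\sK\otimes{\textstyle\bigwedge^q}\sE^*)^{\otimes m}\otimes S^kN^*\big)^{**}\Big)\ne0
\end{equation}
for some $m\ge1$ and $k\ge0$. If $A$ is not uniruled, then $\sK=K_A$ and $\sE=N$. We say that $A$ {\it dominates} $W$ if $f$ is defined at the general point of $A$ and $f|A$ is dominant.

Let $\pi:Z\to A$ be the total space of $N$. A non-zero rational function $\varphi$ on $X$ has an order $\ord_A\varphi$ along $A$. Its initial form is a rational function on $Z$, homogeneous of degree $\ord_A\varphi$ on the fibers of $\pi$.

Let $\bC\subset L\subset\bC(Z)$ be a subfield of transcendence degree $p$. A {\it pluricanonical form} of $L$ is a non-zero tensor $u\,(dx_1\wedge\dots\wedge dx_p)^{\otimes m}$ with $u,x_i\in L$ and $m\ge1$. We call $L$ {\it admissible} if one of its pluricanonical forms is a holomorphic section of $(\Omega^p_Z)^{\otimes m}$.
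\end{setup}

\begin{lemma}\label{initial}
There is an admissible subfield $L\subset\bC(Z)$ of transcendence degree $p=\dim W$ which contains the initial forms of all non-zero elements of $\bC(W)$.
\end{lemma}

\begin{proof}
Let $t:\sX\to\bC$ be the deformation to the normal bundle. This is a smooth morphism with central fiber $Z$, and there is a birational morphism $\sX\to X\times\bC$. The divisorial valuation $v=\ord_Z$ has $v(t)=1$. Its restriction to $\bC(W)(t)$ is therefore non-trivial, hence divisorial. So the residue field $L\subset\bC(Z)$ of this restriction has transcendence degree $p$. The initial form of $\varphi\in\bC(W)$ is the residue of $t^{-\ord_A\varphi}\varphi$, and lies in $L$.

By (2.2) there is a non-zero $\omega\in H^0(W,mK_W)$. It pulls back to a holomorphic section of $(\Omega^p_{\sX/\bC})^{\otimes m}$, the differentials being taken relative to $t$. Choose $x_1,\dots,x_p\in\bC(W)(t)$ with $v(x_i)=0$ and algebraically independent residues. Then
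$$\omega=u\,(dx_1\wedge\dots\wedge dx_p)^{\otimes m},\qquad u\in\bC(W)(t).$$
The wedge product is holomorphic and non-zero at the general point of $Z$. Hence $t^{-v(u)}\omega$ is holomorphic on $\sX$, and its restriction to $Z$ is a pluricanonical form of $L$.
\end{proof}

\begin{lemma}\label{compositum}
If $L\subset\bC(Z)$ is admissible, so is the compositum $M=L\cdot\bC(B)$.
\end{lemma}

\begin{proof}
We may replace $L$ by its algebraic closure in $M$. Choose a morphism of projective manifolds $\gamma:\Gamma\to Y$ inducing $L\subset M$, and let $d$ be its relative dimension. The fibers are connected. The map $\Gamma\dashrightarrow Y\times B$ is birational onto its image, and $\Gamma$ dominates the non-uniruled manifold $B$. So the very general fiber of $\gamma$ is not uniruled.

We may assume that the images in $Y$ and in $\Gamma$ of every prime divisor $D\subset Z$ have codimension at most one. Indeed, for a given model only finitely many $D$ violate this. For these, $\ord_D$ restricts to a divisorial valuation, whose center becomes a divisor after blowing up [KM98, 2.45]. We do this first for $Y$ and then for $\Gamma$.

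Call a prime divisor $P\subset\Gamma$ {\it relevant} if $\gamma(P)$ has codimension at most one. If $\gamma(P)$ is a divisor, then at a general point of $P$ we can write
$$\gamma(x,y,z)=(x^e,y),\qquad P=\{x=0\},\qquad z=(z_1,\dots,z_d).$$
Only finitely many $P$ have $e>1$. If $\gamma(P)=Y$, then $\gamma$ is a submersion at a general point of $P$, and we let $z$ be fiber coordinates. We claim that there is a non-zero $\eta\in(\Omega^d_{M/L})^{\otimes l}$, with $l\geq1$, such that
\begin{equation}\label{eta}
\eta=\psi\,(dz_1\wedge\dots\wedge dz_d)^{\otimes l}\quad\text{with $\psi$ holomorphic}
\end{equation}
at the general point of every relevant $P$.

To see this, adjoin roots to obtain a finite Galois extension $L'/L$ whose ramification index over $\gamma(P)$ is divisible by $e$ whenever $e>1$. Let $Y_1$ and $\Gamma_1$ be the normalizations of $Y$ and $\Gamma$ in $L'$ and $M\otimes_LL'$. Let $\Gamma'\to Y'$ be a morphism between desingularizations of them. Over a general point of a relevant $P$, the map $\Gamma_1\to Y_1$ is a submersion of manifolds with fiber coordinates $z$, by Abhyankar's lemma, and it coincides there with $\Gamma'\to Y'$. By (2.2) some multiple of $K_{\Gamma'/Y'}$ has a non-zero section. This section has the form \eqref{eta} at all points over a general point of $P$. The product of its Galois conjugates is the required $\eta$.

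Let $\omega$ be a pluricanonical form of $L$ which is holomorphic on $Z$. After taking powers, $\omega$ and $\eta$ have the same weight $l$. If $p=\dim Y$, the isomorphism $\Omega^p_L\otimes_L\Omega^d_{M/L}\simeq\Omega^{p+d}_M$ turns $\omega\otimes\eta$ into a pluricanonical form of $M$. At a general point of a prime divisor $D\subset Z$ the map to $\Gamma$ is holomorphic, and its value is a general point of $\Gamma$ or of a relevant divisor. There our form arises from $\omega$ by wedging each factor with $dz_1\wedge\dots\wedge dz_d$ and multiplying by $\psi$. So it has no pole along any $D$, and is holomorphic on $Z$.
\end{proof}

\begin{theorem}\label{main}
For every submanifold $A$ of a projective manifold $X$,
$$\dim W\le\dim B+\tau(A,N).$$
If $\tau(A,N)=0$, then $A$ dominates $W$.
\end{theorem}

\begin{proof}
Take $L$ from Lemma \ref{initial}, and let $b+q$ be the transcendence degree of $M=L\cdot\bC(B)$. Then $\dim W\le b+q$. By Lemma \ref{compositum}, $M$ has a pluricanonical form $\omega$, of some weight $m$, which is holomorphic on $Z$.

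We work over the open set $A^0\subset A$ where $T_{A/B}$ is a subbundle. Its complement has codimension at least two. Let $\sC\subset\Omega^1_{A^0}$ be the annihilator of $T_{A/B}$, so that $\det\sC=\sK$. The bundle $\Omega'=\Omega^1_Z/\pi^*\sC$ is an extension
$$0\to\pi^*T_{A/B}^*\to\Omega'\to\pi^*N^*\to0.$$
Choose a transcendence basis of $M$ containing one of $\bC(B)$. This shows that $\omega$ is generically a multiple of $\alpha^{\otimes m}$, where $\alpha$ is a rational section of the subbundle $\pi^*\sK\otimes\bigwedge^q\Omega'$ of $\Omega_Z^{b+q}$. That bundle is filtered by subbundles, with graded pieces which are direct summands of $\pi^*(\sK\otimes\bigwedge^q\sE^*)$. Take the smallest step containing $\alpha$ and project onto its graded piece. Then $\omega$ gives a non-zero holomorphic section of $\pi^*(\sK\otimes\bigwedge^q\sE^*)^{\otimes m}$. Expanding it along the fibers of $\pi$, we obtain \eqref{section} for some $k$. Hence $q\le\tau$.

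If $\tau=0$, then $L$ is algebraic over $\bC(B)$, and so $L\subset\bC(A)$. The initial forms of the elements of $\bC(W)$ thus have degree zero. In other words, $\ord_A$ is trivial on $\bC(W)$. Let $X^0\to W^0$ be a proper restriction of $f$ as in (2.1). By the valuative criterion, $\ord_A$ has a center on $X^0$ lying over the generic point of $W$. This center is the generic point of $A$.
\end{proof}

\begin{corollary}\label{invariants}
If $\tau(A,N)=0$ and $A\ne X$, then $X$ is uniruled, the image of $\pi_1(A)$ has finite index in $\pi_1(X)$, and $h^0(\Omega^i_X)\le h^0(\Omega^i_A)$ for all $i$.
\end{corollary}

\begin{proof}
We have $\dim W<\dim X$. The rest follows as in [Pe05, 4.1], since $f$ induces isomorphisms on fundamental groups and on holomorphic forms, and $f|A$ is dominant.
\end{proof}

\begin{example}
If $K_A$ is torsion and no positive tensor power of $N^*$ has a non-zero section, then $\tau=0$. If $A$ is an abelian variety and $N=\bigoplus L_j$ is a sum of arbitrary line bundles, then $\tau$ is the number of indices $i$ such that $-\sum a_jL_j$ is effective for some integers $a_j\ge0$ with $a_i>0$.
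\end{example}

\section{Semipositive normal bundles}

\begin{setup}
Let $B_0$ be a good minimal model of $B$. Let $B_0\to I$ be the fibration defined by its canonical divisor, so that $\dim I=\kappa(B)$. Choose a birational morphism $\beta:\hat A\to A$ from a projective manifold such that $\hat g:\hat A\to B_0$ is holomorphic. Let $F$ be a very general fiber of $\hat A\to I$, and put $F_0=\hat g(F)$. Then $\dim F>0$ exactly when $A$ is not of general type. A desingularization $\tilde F_0$ of $F_0$ has $\kappa=0$, and $\pi_1(F)\simeq\pi_1(\tilde F_0)$ by (2.1).
\end{setup}

\begin{lemma}\label{curves}
If $\dim F>0$, two general points of $F$ lie on a smooth curve $C\subset F$ such that $\sK\cdot C=0$ and $\pi_1(C)\to\pi_1(F)$ is onto.
\end{lemma}

\begin{proof}
If $F_0$ is a point, then $F$ is simply connected, and we take any smooth curve through the two points.

Otherwise let $C_0\subset F_0$ be a general complete intersection curve. It avoids the singular locus of $B_0$ and the locus over which $\hat g$ is not flat. By Bertini's theorem $\hat g$ is transversal to $C_0$. So $\hat g^{-1}(C_0)$ is a manifold with rationally connected general fibers over $C_0$. By (2.1) there is a section $C$ through two general points. The assertion on $\pi_1$ follows from the Lefschetz theorem for $C_0$ in the smooth locus of $F_0$.

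In both cases $\hat g$ is a submersion along $C$. Hence near $C$ the map $\beta^*\sK\to\Omega^b_{\hat A}$ factors through the subbundle $\hat g^*K_{B_0}$, which has degree zero on $C$. Thus $\sK\cdot C\le0$. Equality holds because a multiple of $\sK$ is effective.
\end{proof}

\begin{theorem}\label{quot}
Assume that $N$ is almost nef.
\begin{enumerate}
\item There is a torsion free quotient $Q$ of $N$, possibly zero, such that $\rk Q\ge\tau$, the class $c\sK-\det Q$ is pseudo-effective for some $c>0$, and $\kappa(\det Q)\le\kappa(B)$. In particular $\dim W\le\dim B+\rk Q$, and $A$ dominates $W$ if $Q=0$.
\item For every curve $C$ through a very general point of $A$,
$$\tau\cdot\mu_{\min}(N|C)\le\sK\cdot C,$$
where the minimal slope is computed on the normalization of $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\tau=0$, take $Q=0$. Otherwise let $s$ be a non-zero section as in \eqref{section}, with $q=\tau$. Suppose first that $A$ is uniruled. A very general point then lies on a rational curve in a smooth fiber of $g$ on which $T_{A/B}$ is ample. On this curve $N$ is nef and $\sK$ is trivial. So all components of $s$ involving $T^*_{A/B}$ vanish. Whether or not $A$ is uniruled, $s$ is therefore a section of
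$$\sK^m\otimes({\textstyle\bigwedge^\tau} N^*)^{\otimes m}\otimes S^kN^*\subset\sK^m\otimes(N^*)^{\otimes j},\qquad j=m\tau+k.$$
Restricting to $C$ gives $m\,\sK\cdot C\ge j\,\mu_{\min}(N|C)$. Since $\mu_{\min}(N|C)\ge0$, this proves (2).

Contracting $s$ in all factors but one gives $j$ maps $N^{\otimes(j-1)}\to\sK^m\otimes N^*$. Write the saturation of the sum of their images as $\sK^m\otimes\sG$. Then $s$ lies generically in $\sK^m\otimes\sG^{\otimes j}$. As $s$ is alternating in its first $\tau$ factors, $\rk\sG\ge\tau$. Let $Q$ be the image of $N\to\sG^*$, so that $\det Q=-\det\sG$. By (2.3) the class
$$\det(\sK^m\otimes\sG)=(m\rk Q)\,\sK-\det Q$$
is pseudo-effective.

It remains to bound $\kappa(\det Q)$, and we may assume $\dim F>0$. On the curves of Lemma \ref{curves} through very general points we have $\det Q\cdot C\le0$. So the rational maps defined by the multiples of $\det Q$ are constant on these curves, hence on $F$. Therefore $\kappa(\det Q)\le\dim I$.
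\end{proof}

\begin{remark}
Let $N$ be almost nef. If $A$ is uniruled, then $\dim B<\dim A$. If it is not, and $\kappa(\det N)>\kappa(A)$, then $Q\ne N$. In both cases $X$ is uniruled.

Part (2) also applies to submanifolds of general type. For example, let $W$ have trivial canonical bundle, and let $H$ be very ample on $W$. Let $A$ be a smooth intersection of $q<\dim W$ members of $|H|$, lying in the zero section of the projective completion $X$ of $H^{\oplus r}$. Then $K_A=qH$ and $N=H^{\oplus(q+r)}$. So (2) gives $\dim W\le\dim A+q$, which is an equality.
\end{remark}

\begin{theorem}\label{nef}
Assume that $N$ is nef and $\tau>0$. Then $H^0(F,S^kN^*)\ne0$ for some $k>0$. Moreover $N$ has a flat quotient line bundle on a finite \'etale cover of $F$.
\end{theorem}

\begin{proof}
We may assume $\dim F>0$, and we keep the notation of the last proof. After blowing up $\hat A$, the sheaf $\hat Q=\beta^*Q/{\rm torsion}$ is locally free. It is nef, and $s$ is a section of $\sK^m\otimes(\hat Q^*)^{\otimes j}$. Since $\det\hat Q\subset\beta^*\det Q$, the nef line bundle $\det\hat Q$ has degree zero on a curve through two very general points of $F$. By the nef reduction theorem [BCE02, 2.1] it is numerically trivial on $F$. So $\hat Q|F$ is numerically flat.

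By (2.4) there is a finite \'etale Galois cover $F'\to F$ on which $\hat Q^*=\bigoplus P_i\otimes U_i$. Each $P_i$ is a subbundle of $N^*$, which gives the second assertion. The bundle $(\hat Q^*)^{\otimes j}$ has a filtration whose graded pieces are products $P=P_{i_1}\otimes\dots\otimes P_{i_j}$. For one of them, $\sK^m\otimes P$ has a non-zero section on $F'$.

Let $C'\subset F'$ be the preimage of a general curve from Lemma \ref{curves}. It is connected, and $\pi_1(C')\to\pi_1(F')$ is onto. Both $\sK^m\otimes P$ and a multiple of $\sK$ have degree zero and a non-zero section on $C'$. Hence $P|C'$ is torsion. Being unitary flat, $P$ is itself torsion, say $P^l\simeq\sO_{F'}$. Now $P^l\subset S^{jl}N^*$ gives a non-zero section on $F'$, and the product of its Galois conjugates descends to $F$.
\end{proof}

\begin{corollary}
Assume that $A\neq X$ is not of general type and that $N$ is almost nef. Then $A$ dominates $W$, and the conclusions of Corollary \ref{invariants} hold, under each of the following conditions.
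\begin{enumerate}
\item $N$ is big.
\item $N$ is ample on every curve through a very general point. This includes the generically ample and the almost ample bundles of {\rm[Pe05]}.
\item $N$ is strictly nef.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $\tau=0$. For (1) use Theorem \ref{quot}(1) and $\kappa(B)<\dim A$. For (2) apply Theorem \ref{quot}(2) to the curves of Lemma \ref{curves}. For (3) use the second assertion of Theorem \ref{nef}; flat quotients are used against strict nefness in a similar way in [LOY19].
\end{proof}

\section{A construction of non-uniruled manifolds}

This section is independent of (2.2). We continue to write $\pi:Z\to A$ for the total space of a bundle $N$.

\begin{construction}\label{cover}
Let $Y$ be a quasi-projective variety which is smooth along a compact submanifold $A$. Let $t:Y\to\bC^c$ be a morphism with $t(A)=0$. Choose an elliptic curve $E$ with a double cover $E\to\bP^1$ unramified over $0$. Then $Y\times_{(\bP^1)^c}E^c\to Y$ is \'etale over a neighborhood of $A$, and $A$ lifts. Let $X$ be a smooth projective model of the component containing a lift, unchanged near that lift. Then $N_{A/X}\simeq N_{A/Y}$. The map $t$ factors on $X$ through $E^c$, so it is constant on every rational curve through a general point.
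\end{construction}

\begin{lemma}\label{algebraize}
Let $S$ be an analytic subset of a ball in $\bC^c$, irreducible at $0\in S$. Let $G$ be a projective manifold and $\sY\subset S\times G$ a closed analytic subspace. Assume the following.
\begin{enumerate}
\item Over a dense open subset of $S$, the fibers of $\sY$ are abelian varieties.
\item $\sY$ is smooth along a compact submanifold $A$ of the fiber over $0$, and near $A$ the map $\sY\to S$ has generic rank $\dim_0 S$.
\end{enumerate}
Then $A$ lies in a non-uniruled projective manifold $Y$ with $N_{A/Y}\simeq N_{A/\sY}$, and the map $A\to G$ extends to a Zariski neighborhood of $A$ in $Y$.
\end{lemma}

\begin{proof}
Let $\sO=\bC\{t_1,\dots,t_c\}$, with maximal ideal $\mathfrak m$. By the relative Chow theorem, $\sY$ is defined near $t=0$ by finitely many homogeneous polynomials over $\sO$. Their coefficients lie in a finitely generated $\bC[t]$-algebra $C\subset\sO$. With $T=\Spec C$, they define a closed subscheme $\sY_T\subset T\times G$.

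The elements of $C$ vanishing on the germ of $S$ define an irreducible subvariety $T_S\subset T$. We add them to the equations of $\sY_T$. The points of $T_S$ whose fiber is an abelian variety form a constructible set, which is dense by (1). So there is a $\delta\in C$, non-zero on the germ of $S$, such that all non-empty fibers over $\{\delta\ne0\}$ are abelian varieties. This property persists when $C$ is enlarged.

Let $d$ be the dimension of $\sY$ along $A$. The scheme $\sY_T\otimes_C\sO$ is regular of dimension $d$ at the closed points of $A$. Hence $A$ is covered by finitely many affine open subsets of $G\otimes\sO$ on which this scheme is defined by $c+\dim G-d$ equations. Enlarging $C$, we may assume that these open sets and equations exist over $C$ and define $\sY_T$ there.

Fix $j\ge2$. By Artin approximation [Ar69, 1.10] there are an \'etale neighborhood $T'$ of $0\in\bC^c$ and a $\bC^c$-morphism $T'\to T$ which agrees with $C\subset\sO$ modulo $\mathfrak m^j$. The quasi-projective scheme $\sY'=\sY_T\times_TT'$ agrees with $\sY$ modulo $\mathfrak m^j$. So it contains $A$, with the same first infinitesimal neighborhood. At the points of $A$ it has embedding dimension $d$, and it has dimension at least $d$ by the number of equations. Hence it is smooth along $A$, with the same normal bundle.

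By (2), $\delta$ is non-zero in the local ring of $\sY$ at a point of $A$. For large $j$ it therefore does not vanish identically on the component $Y'$ of $\sY'$ through $A$. So no rational curve through a general point of $Y'$ is contracted by $t$. Now apply Construction \ref{cover} to $Y'$.
\end{proof}

\begin{setup}
Let $A=\bC^n/\Lambda$ be an abelian variety. Choose coordinates with $\Lambda=D\bZ^n\oplus\Pi\bZ^n$. Here $D$ is a positive integral diagonal matrix, and $\Pi$ is symmetric with positive definite imaginary part. Put $e(x)=\exp(2\pi\sqrt{-1}\,x)$, and write $\gamma=D\gamma'+\Pi\gamma''$ for $\gamma\in\Lambda$. The factor of automorphy
$$\phi_\gamma(z)=e\big(-\gamma''\cdot z-\tfrac12\,\gamma''\cdot\Pi\gamma''\big)$$
defines an ample line bundle $H$. If $n=1$ we take $D=1$, so that $\deg H=1$.

For any ample $H$ on an abelian variety and $l\ge3$, the bundle $H^l$ is very ample. Its product with a flat bundle is spanned, being an iterated extension of spanned line bundles with vanishing $H^1$.

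We call a numerically flat bundle $N=\bigoplus P_i\otimes U_i$ on $A$ {\it balanced} if $\bigotimes P_i^{a_i}\simeq\sO_A$ for some integers $a_i>0$.
\end{setup}

\begin{theorem}\label{realize}
Let $N$ be a balanced bundle on an abelian variety $A$. Then $A$ lies in a non-uniruled projective manifold $Y$ with normal bundle $N$. Given a numerically flat bundle $N'$ and an integer $m\ge0$, we can arrange that $N'\otimes H^m$ extends to a Zariski neighborhood of $A$ in $Y$.
\end{theorem}

\begin{proof}
We may assume $N\ne0$. We shall embed a neighborhood of $A\subset Z$ into a degenerating family of abelian varieties and apply Lemma \ref{algebraize}.

\smallskip\noindent
{\it Step 1. Coordinates.} Write $Z=(\bC^n\times V)/\Lambda$, where $V=\bigoplus V_i$ and $\Lambda$ acts on $V_i$ by a unitary character times a unipotent representation. Choose an eigenvector $x_i\in V_i^*$ for each $i$. Since $N$ is balanced, some monomial in the $x_i$ with all exponents positive is invariant. It is a power of a primitive monomial $x$, whose character has some finite order $d$. Complete $x$ to a basis $x,w_1,\dots,w_r$ of the group of Laurent monomials in the $x_i$. Then
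$$\bC[V][1/x]=\bC[x^{\pm1},w_1^{\pm1},\dots,w_r^{\pm1}]\otimes C,$$
where $C$ is the polynomial ring generated by the $\ell/x_i$ with $\ell\in V_i^*$.

The Zariski closure of $\Lambda$ acting on $C$ is a vector group $U$. Let $K$ be the fraction field of $C^U$. The invariants of $C\otimes_{C^U}\bar K$ are the constants, and every non-zero stable ideal contains a non-zero invariant. So the spectrum of this ring is a single orbit. Hence $\Spec(C\otimes_{C^U}K)$ is a torsor under a vector group, and therefore trivial. That is, $C\otimes_{C^U}K=K[u_1,\dots,u_s]$, with $U$ acting by translations.

Now clear denominators and multiply by powers of $x^d$. We get a finitely generated ring $R\subset\bC[V]^\Lambda$ containing $x^d$, a non-zero $h\in x^{2d}R$, and $u_j\in\bC[V]$ with $\gamma^*u_j-u_j\in R$, such that $\bC[V]_h$ is free over $R_h$ with basis
\begin{equation}\label{basis}
x^iw^\mu u^\alpha,\qquad 0\le i<d,\quad\mu\in\bZ^r,\quad\alpha\in\bN^s.
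\end{equation}
In particular $R_h$ is normal, and we may replace $R$ by its normalization. Embed $S=\Spec R$ in some $\bC^c$ so that the induced map $t:Z\to S$ sends $A$ to $0$. Note that $h$ vanishes to order at least two along $A$.

Multiply each $w_j$ by the exponential of a linear form in $z\in\bC^n$, and add to each $u_j$ a linear form in $z$ with coefficients in $R$. In this way we achieve
$$\gamma^*w_j=e(\gamma''\cdot b_j)\,w_j,\qquad\gamma^*u_j=u_j+\gamma''\cdot b_j',\qquad b_j\in\bC^n,\quad b'_j\in R^n.$$
The monomials \eqref{basis} remain a basis of $\sO(\bC^n)\otimes\bC[V]_h$ over $\sO(\bC^n)\otimes R_h$. For a power $\varepsilon$ of $h$, to be chosen in Step 2, put
$$w_{r+j}=e(\varepsilon u_j),\qquad b_{r+j}=\varepsilon b_j'\qquad(1\le j\le s).$$
Then the formula for $\gamma^*w_j$ holds for all $j\le r+s$. Let $b$ and $b'$ be the matrices with columns $b_j$ and $b_j'$. Fix $a$ such that all $h^aw_j^{\pm1}$ are holomorphic on $\bC^n\times V$.

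An {\it elementary section} of level $l$ and exponent $\mu\in\bZ^{r+s}$ is a function
$$\sigma=x^i\,\vartheta(z+b\mu/l)\,w^\mu,$$
where $0\le i<d$ and $\vartheta$ is an entire function with $\gamma^*(x^i\vartheta)=\phi_\gamma^l\,x^i\vartheta$. It satisfies $\gamma^*\sigma=\phi_\gamma^l\,\sigma$, so it is a meromorphic section of $\pi^*H^l$.

\smallskip\noindent
{\it Step 2. Approximation.} Choose $l_0\ge1$ such that the expansions of the linear forms on $V$ involve only monomials \eqref{basis} with $|\mu_j|\le l_0$ and $|\alpha|\le l_0$. Put $l=2l_0+1$. Let $s_0,\dots,s_M$ be a basis of $H^0(A,H^l)\oplus H^0(A,H^l\otimes N^*)$, regarded as sections of $\pi^*H^l$. They embed the first infinitesimal neighborhood of $A$ in $Z$.

We claim that, if $\varepsilon$ is a high power of $h$, then each $s_\iota$ differs by $h$ times a holomorphic section from an $R_h$-linear combination of elementary sections with $|\mu_j|\le l_0$.

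For $\mu\in\bZ^r$ and $\beta\in\bC^s$, and with $\vartheta$ as above, consider
$$\sigma_\beta=x^i\,\vartheta\big(z+(b\mu+b'\beta)/l\big)\,w^\mu\,e(\beta\cdot u).$$
This function transforms by $\phi_\gamma^l$, and so does its derivative $\partial_\beta^\alpha\sigma_\beta|_{\beta=0}$. The derivative is a polynomial in $u$. Up to a constant, its leading term is $x^i\vartheta(z+b\mu/l)w^\mu u^\alpha$.

Now expand $s_\iota$ in the basis \eqref{basis}, and take a term $\varphi\,x^iw^\mu u^\alpha$ with $|\alpha|$ maximal. Comparison of coefficients shows that $\varphi\,x^iw^\mu$ transforms by $\phi_\gamma^l$. So it is an $R_h$-combination of elementary sections of exponent $\mu$. By descending induction on $|\alpha|$, the section $s_\iota$ is an $R_h$-combination of the derivatives above, with $|\mu_j|\le l_0$ and $|\alpha|\le l_0$. This combination does not depend on $\varepsilon$.

Replace each derivative by the corresponding iterated difference quotient with step $\varepsilon$. The latter is an $R_h$-combination of the $\sigma_{\varepsilon\alpha'}$ with $0\le\alpha'\le\alpha$, and these are elementary of exponent $(\mu,\alpha')$. The error is $\varepsilon w^\mu$ times a holomorphic function on $\bC^n\times V$. This proves the claim, and we fix $\varepsilon$.

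\smallskip\noindent
{\it Step 3. Theta series.} Let $q=h^\nu$ with $\nu$ large. For an elementary section $\sigma$ put
$$\Theta(\sigma)=x^i\sum_{k\in\bZ^{r+s}}q^{\,l|k|^2+2\mu\cdot k}\;\vartheta(z+b\mu/l+bk)\;w^{\mu+lk}.$$
Only finitely many such series will be used. The functions $\vartheta$ grow at most like the exponential of a quadratic form, and $b$ is bounded near $t=0$. So on $\bC^n\times V$, for $t$ near $0$, the $k$-th term is the product of
$$h^{\,\nu(l|k|^2+2\mu\cdot k)-a\|\mu+lk\|_1}$$
with a holomorphic function bounded by $C_1^{|k|^2}C_2^{|k|+1}$. Here $C_1$ is a constant and $C_2$ is locally bounded. Hence there is a connected neighborhood $S_0$ of $0$ in $S$ such that $\Theta(\sigma)$, multiplied by a power of $h$, is a holomorphic section of $\pi^*H^l$ on $t^{-1}(S_0)$. In the same way it is holomorphic, up to a power of $h$, in the independent variables $z\in\bC^n$, $w\in(\bC^*)^{r+s}$, $x$ and $t\in S_0$.

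If all $|\mu_j|\le l_0$, then $l|k|^2+2\mu\cdot k\ge|k|^2$. In that case $\Theta(\sigma)-\sigma$ is divisible on $t^{-1}(S_0)$ by any prescribed power of $h$, once $\nu$ is large. Apply $\Theta$ termwise to the combinations from Step 2. For large $\nu$ we get holomorphic sections $s_\iota'$ with $s_\iota'\equiv s_\iota$ modulo $h$.

Let $S_0^*=S_0\cap\{h\ne0\}$. For $t\in S_0^*$ consider the triples $(z,w,x)\in\bC^n\times(\bC^*)^{r+s}\times\bC^*$ for which $x^d$ has the value prescribed by $t$. Let $\sA_t$ be their quotient by $\Lambda$ and by the translations
\begin{equation}\label{shift}
(z,w,x)\mapsto(z+b_j,\ w_1,\dots,q^2w_j,\dots,w_{r+s},\ x).
\end{equation}
Forgetting $x$ makes $\sA_t$ a connected \'etale cover of the torus with period matrix
$$\begin{pmatrix}D&0&\Pi&b\\0&1&{}^tb&\theta\cdot 1\end{pmatrix},\qquad e(\theta/2)=q.$$
The right half is symmetric, and its imaginary part is positive definite if $S_0$ is small. So $\sA_t$ is an abelian variety. The factors $\phi_\gamma$ for $\Lambda$ and $(qw_j)^{-1}$ for \eqref{shift} define an ample line bundle $H_t$ on it. We obtain a smooth proper family $\sA\to S_0^*$, and $\dim\sA=\dim Z$ by \eqref{basis}. The functions $z,w,x$ define a map $t^{-1}(S_0^*)\to\sA$.

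Shifting $k_j$ by one shows that \eqref{shift} multiplies $\Theta(\sigma)$ by $(qw_j)^{-l}$. So $\Theta(\sigma)$ is a section of $H_t^l$. Conversely, expand a section of $H_t^l$ in the monomials $x^iw^\mu$. Each term is elementary, and by \eqref{shift} the term of exponent $\mu$ determines those of exponent $\mu+lk$. Therefore finitely many series $\Theta(\sigma)$, with $0\le\mu_j<l$, span $H^0(\sA_t,H_t^l)$ for all $t\in S_0^*$.

\smallskip\noindent
{\it Step 4. The embedding.} Multiply these spanning series by such a high power of $h$ that they become divisible by $h$ on $t^{-1}(S_0)$, and add them to the list of the $s_\iota'$. The resulting map to a projective space $\bP$ embeds every $\sA_t$. It also embeds a neighborhood $Z_0$ of $A$ in $Z$, because $h$ vanishes to second order along $A$.

Next we use the same series at level $l+m$, with $\vartheta$ taking values in the representation space of $N'$ and transforming accordingly. Those with $i=0$ and $\mu=0$ are congruent modulo $h$ to the sections of the spanned bundle $N'\otimes H^{l+m}$, if $\nu$ was taken large enough. We add the others, multiplied by a high power of $h$. On $\sA_t$ they span the sections of a flat bundle twisted by $H_t^{l+m}$. So they define a map to a Grassmannian which is holomorphic on $\sA$ and, after shrinking, on $Z_0$.

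Let $G$ be the product of $\bP$ with this Grassmannian. We have compatible embeddings $\sA\subset S_0^*\times G$ and $Z_0\to S_0\times G$. The universal quotient bundle, twisted by $\sO_\bP(-1)$, restricts to $N'\otimes H^m$ on $A$.

We claim that the closure $\bar\sA\subset S_0\times G$ is analytic. In a projective embedding of $G$, all $\sA_t$ have the same degree, and they are cut out by forms of that degree. To test whether a form vanishes on $\sA_t$, we evaluate it at each $(z,w)$ and expand in $1,x,\dots,x^{d-1}$. This gives linear equations for the form whose coefficients, up to a power of $h$, are holomorphic on $S_0$. By Cramer's rule there are finitely many forms with holomorphic coefficients which span the solutions outside a nowhere dense analytic set $\Sigma\supset\{h=0\}$. Their zero set agrees with $\sA$ over $S_0\setminus\Sigma$. So $\bar\sA$ is a union of components of this zero set.

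Let $\sY$ be the normalization of $\bar\sA$. It equals $\sA$ over $S_0^*$. After shrinking $S_0$, it embeds into the product of $S_0\times G$ with a projective space. The map $Z_0\to\bar\sA$ lifts to $\sY$. The lift is an injective holomorphic map between normal spaces of the same dimension, hence an open embedding. So $\sY$ is smooth along $A$, with normal bundle $N$. Since $Z\to S$ is dominant, Lemma \ref{algebraize} applies and finishes the proof.
\end{proof}

\section{Sharpness of the bound}

We now fix a projective manifold $A$ and a vector bundle $N$. We let $X$ run over all projective manifolds containing $A$ with normal bundle $N$. The projective completion of $N$ is one of them.

\begin{theorem}\label{sharp}
The maximum of $\dim W$ equals $\dim B+\tau(A,N)$ in each of the following cases.
\begin{enumerate}
\item $N$ is $\bQ$-effective and $\sK$ is torsion, for instance $K_A\equiv0$ or $A$ is rationally connected.
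\item $A$ is an abelian variety and $N$ is numerically flat.
\item $A$ is a curve of genus at most one and $N$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main} it suffices to find $X$ with $\dim W\ge\dim B+\tau$.

(1) We may assume $\tau>0$. Take $Q$ as in Theorem \ref{quot}, of rank $\rho\ge\tau$, so that $-\det Q$ is pseudo-effective. Choose $l$ with $S^lN$ generically spanned. There is a generic isomorphism from a trivial bundle to $(S^lQ)^{**}$. Its determinant is a section of a positive multiple of $\det Q$, and so has no zeros. Hence $(S^lQ)^*$ is a trivial subsheaf of $S^lN^*$.

Its sections are functions on $Z$ vanishing on $A$. On a general fiber of $\pi$ they give all forms of degree $l$ on the fiber of $Q$. So $\rho$ of them define a dominant map $Z\to A\times\bC^\rho$. Construction \ref{cover} yields an $X$ which dominates the non-uniruled manifold $B\times E^\rho$.

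(2) Write $N=\bigoplus P_i\otimes U_i$. Let $J$ be the set of indices $i$ for which there is a relation $\bigotimes P_j^{a_j}\simeq\sO_A$ with all $a_j\ge0$ and $a_i>0$. Adding such relations, we see that $N_0=\bigoplus_{i\in J}P_i\otimes U_i$ is balanced.

The bundle $(\bigwedge^qN^*)^{\otimes m}\otimes S^kN^*$ has a filtration with graded pieces $\bigotimes P_j^{-a_j}$, where $a_j\geq0$ and $\sum_{a_j>0}\rk U_j\ge q$. If it has a non-zero section, one of these pieces is trivial. Hence
\begin{equation}\label{flatbound}
\tau\le\rk N_0.
\end{equation}
Write $N=N_0\oplus N_1$. By Theorem \ref{realize} there is a non-uniruled $Y\supset A$ with normal bundle $N_0$ such that $N_1$ extends to a Zariski neighborhood of $A$. Let $X$ be a smooth compactification of the total space of this extension. Then $N_{A/X}\simeq N$ and $\dim W=\dim Y=\dim A+\rk N_0$.

(3) Suppose that $N$ is not nef. Then $N^*$ has an ample subbundle, so the tautological line bundle of $N^*$ is big. Hence the sections of some $S^kN^*$ define a map $Z\to\bC^c$ which is generically finite onto its image. Construction \ref{cover} gives a non-uniruled $X$, and $\dim W=\dim B+\rk\sE\ge\dim B+\tau$.

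If $N$ is nef and $A$ is rational, we are in case (1). So let $N$ be nef and $A$ elliptic. Then $N$ is the direct sum of an ample bundle and a numerically flat one. Let $N_0$ be the balanced summand of the latter defined in (2), and write $N=N_0\oplus N_1$. The ample summand contributes no sections to \eqref{section}, so \eqref{flatbound} still holds.

Since $\deg N_1\ge0$, we can choose $Y$ in Theorem \ref{realize} such that $\det N_1$ is the restriction of a line bundle $\mathcal D$ on $Y$. Let $\rho=\rk N_1$, and let $\mathcal H$ be sufficiently ample on $Y$. On the curve $A$, the bundle $N_1\otimes\mathcal H$ is spanned by $\rho+1$ sections, so there is an exact sequence
$$0\to(\mathcal D\otimes\mathcal H^\rho)^{-1}|A\to\sO_A^{\rho+1}\to N_1\otimes\mathcal H\to0.$$
The first map extends to $Y$ by Serre vanishing, and its cokernel is locally free near $A$. Thus $N_1$ extends, and we conclude as in (2).
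\end{proof}

\begin{corollary}
Let $N$ be a nef bundle on an abelian variety $A$. There exists a non-uniruled $X$ if and only if $N$ is numerically flat and balanced.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{realize}. Conversely, if $X$ is not uniruled, then $\tau=\rk N$. So $Q=N$ in Theorem \ref{quot}, and $-\det N$ is pseudo-effective. Hence $N$ is numerically flat, and $N=N_0$ by \eqref{flatbound}.
\end{proof}

\begin{corollary}
Let $N$ be nef, and assume $\kappa(B)=0$; this holds for instance if $\kappa(A)=0$. The following are equivalent.
\begin{enumerate}
\item $H^0(A,S^kN^*)=0$ for all $k>0$.
\item $A$ dominates $W$ for every $X$.
\item The image of $\pi_1(A)$ has finite index in $\pi_1(X)$ for every $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $F=\hat A$. So (1) implies $\tau=0$ by Theorem \ref{nef}, and (2) follows from Theorem \ref{main}. Next, (2) implies (3) as in Corollary \ref{invariants}. Finally, a non-zero section of $S^kN^*$ with $k>0$ is a non-constant function on $Z$ vanishing on $A$. Construction \ref{cover} then gives a surjection $X\to E$ which contracts $A$, so (3) fails.
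\end{proof}

\begin{remark}\label{limits}
Some restriction is needed in Theorem \ref{sharp}. Let $A$ be a curve of genus at least two, and let $N=K_A\otimes\eta$ with $\eta$ of order $7$. Then $\tau=1$. Suppose that a surface $X$ containing $A$ with normal bundle $N$ is not uniruled. Since $K_X\cdot A=0$ and $A^2>0$, the Hodge index theorem shows that the minimal model of $X$ has numerically trivial canonical class, and $A$ misses the exceptional curves. Then $12K_X|A=\eta^{-12}$ is trivial, which is absurd.

For a nef bundle on an abelian variety, the two corollaries above decide whether uniruledness and domination are forced. We leave open whether the maximum of $\dim W$ equals $\dim A+\tau(A,N)$ for all such bundles when $\dim A\ge2$.
\end{remark}

\begin{thebibliography}{BDPP13}

\bibitem[Ar69]{Ar69} M. Artin, Algebraic approximation of structures over complete local rings. Publ. Math. IH\'ES 36 (1969), 23--58.

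\bibitem[BCE02]{BCE02} T. Bauer, F. Campana, T. Eckl, S. Kebekus, T. Peternell, S. Rams, T. Szemberg, L. Wotzlaw, A reduction map for nef line bundles. In: Complex geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[Ca04]{Ca04} F. Campana, Orbifolds, special varieties and classification theory. Ann. Inst. Fourier 54 (2004), 499--630.

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, M. Schneider, Compact complex manifolds with numerically effective tangent bundles. J. Algebraic Geom. 3 (1994), 295--345.

\bibitem[DPS01]{DPS01} J.-P. Demailly, T. Peternell, M. Schneider, Pseudo-effective line bundles on compact K\"ahler manifolds. Internat. J. Math. 12 (2001), 689--741.

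\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr, Families of rationally connected varieties. J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[HJL26]{HJL26} Z. Hu, Y. Ji, K. Liu, Log abundance via pluricanonical nonvanishing. arXiv:2612.25116.

\bibitem[Ka85]{Ka85} Y. Kawamata, Minimal models and the Kodaira dimension of algebraic fiber spaces. J. Reine Angew. Math. 363 (1985), 1--46.

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, Birational geometry of algebraic varieties. Cambridge University Press, 1998.

\bibitem[Ko93]{Ko93} J. Koll\'ar, Shafarevich maps and plurigenera of algebraic varieties. Invent. Math. 113 (1993), 177--215.

\bibitem[Ko96]{Ko96} J. Koll\'ar, Rational curves on algebraic varieties. Springer, 1996.

\bibitem[La16]{La16} C.-C. Lau, On nef subvarieties. arXiv:1609.07797.

\bibitem[LOY19]{LOY19} D. Li, W. Ou, X. Yang, On projective varieties with strictly nef tangent bundles. J. Math. Pures Appl. 128 (2019), 140--151.

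\bibitem[Mu72]{Mu72} D. Mumford, An analytic construction of degenerating abelian varieties over complete rings. Compositio Math. 24 (1972), 239--272.

\bibitem[OAI26]{OAI26} OpenAI, Log abundance in characteristic zero. Preprint, 24 September 2026, github.com/openai/math.

\bibitem[Pe05]{Pe05} T. Peternell, Kodaira dimension of subvarieties II. arXiv:math/0504266.

\bibitem[PSS99]{PSS99} T. Peternell, M. Schneider, A. J. Sommese, Kodaira dimension of subvarieties. Internat. J. Math. 10 (1999), 1065--1079; arXiv:math/9804034.

\bibitem[Si92]{Si92} C. Simpson, Higgs bundles and local systems. Publ. Math. IH\'ES 75 (1992), 5--95.

\end{thebibliography}

\end{document}
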